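# Density regression at the oracle rate in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density regression estimates the conditional density of a response $Y$ given predictors $X=(X_1,\dots,X_p)$ without parametric assumptions. When this density is $\beta$-smooth and depends on $d$ unknown predictors, the oracle rate is attainable for every distribution of $X$, but the known procedures compare about $p^d$ submodels. We show that the search can be avoided for almost every conditional density. Call a conditional density faithful if no distribution of the relevant predictors can nearly cancel all their marginal effects. For $\beta>1$, we construct an estimator that attains the minimax rate over faithful densities, up to logarithmic factors, under every design. It adapts to $d$ and $\beta$ and takes $np(\log n)^C$ operations, with $C$ independent of $d$. Faithful densities form an open, dense and prevalent set. In contrast, when $Y$ takes finitely many values, there is an open set of models whose statistical query complexity is at least of order $p^{d/2}$. We also recover the relevant predictors in nearly linear time.

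## 1. Introduction

We study the estimation of a conditional density $f(y|x)$ from $n$ observations when the number $p$ of predictors may far exceed $n$. Shen and Ghosal [20] assumed that $f$ is $\beta$-smooth and depends on $d$ unknown predictors. They showed that a spline prior with variable selection gives, up to logarithmic factors, the squared posterior contraction rate
$$n^{-2\beta/(2\beta+d+1)}+(\log p)/n .$$
The first term is the rate of an oracle who knows the relevant predictors. No condition on the design, that is, the distribution of $X$, is needed. Other adaptive procedures are given in [16, 17, 18], and the corresponding minimax theory for regression in [24].

The posterior in [20] averages over all subsets of predictors. Polynomial-time posterior computation with variable selection has been established for linear models with well-conditioned designs [15, 25]. In the nonparametric problem there is a serious obstacle: $d$ predictors can act jointly while no smaller group has any effect. The best algorithms for such functions take time $p^{cd}$ [22], and statistical query and cryptographic lower bounds suggest that a fixed power of $p$ is out of reach [2, 23].

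Known ways around this obstacle restrict the design or the form of the model. Marginal screening needs each relevant predictor to be visible under the given design [8]. Greedy trees attain polynomial rates, generally slower than the minimax rate, under an impurity decrease condition on the model and design [6]. Functions of a few binary predictors can be learned quickly under randomly perturbed product distributions [12] and Markov random fields [4], or under the uniform distribution if their coefficients are generic [14]. Arbitrary designs are allowed in [5], for linear models with random support.

We keep the design arbitrary and the model nonparametric, and exclude only a negligible set of conditional densities. This set does not depend on the design. Outside it, and for $\beta>1$, the rate of [20] is attained in essentially the time needed to read the data. To our knowledge, this is the first estimator with the oracle rate under arbitrary designs whose running time has an exponent independent of $d$. We also show that the hard models are not negligible when the response is categorical. In this sense, modeling the whole distribution of a continuous response is computationally easier than classification.

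The estimator repeatedly regresses a few moments of $Y$ on its previous fit and one predictor. This resembles regression graphs [11] and level-set boosting [9], and our condition is related to the weak learning condition of [9] and to partial faithfulness [3]. The main new step is Lemma 2. It turns a statement about marginal covariances into smooth updates that contract the error at every point, which is what yields the minimax exponent. The updates are reminiscent of the Isotron [13]. We fit them by dyadic CART [7], whose adaptation to manifolds was exploited in [19].

Section 2 introduces faithfulness and the estimator. Section 3 states the results, Section 4 describes the computation, and Section 5 contains the proofs.

## 2. Density regression

### 2.1. Notation

The response takes values in $[0,1]^r$; the setting of [20] is $r=1$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_2$ for the norm of $L^2([0,1]^r)$, and $\mathrm{Lip}$ for the Lipschitz constant. The Hölder space $C^\beta$ consists of functions whose derivatives of order $\lceil\beta\rceil-1$ are Hölder continuous with exponent $\beta-\lceil\beta\rceil+1$. We put $\ell=\log n$.

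For $X\sim\mu$, let $V(\mu)=E|X-EX|^2$. If $X'$ is an independent copy of $X$, then
$$\mathrm{Cov}_\mu(a(X),b(X))=\tfrac12E\{a(X)-a(X')\}\{b(X)-b(X')\}.$$
Hence, for real $a$ and Hilbert-valued $b$,
$$\|\mathrm{Cov}_\mu(a(X),b(X))\|\le \mathrm{Lip}(a)\,\mathrm{Lip}(b)\,V(\mu). \tag{1}$$

### 2.2. Faithful conditional densities

The relevant predictors range over $I=I_1\times\dots\times I_d$. Each $I_k$ is either $[0,1]$ or a finite subset of it with at least two points, and $d_0$ is the number of continuous factors. Let $f(y|x)$ be a function on $[0,1]^{r+d}$ that is a density in $y$ for each $x\in I$. Put
$$F(x)=f(\cdot|x),\qquad f_u(x)=\int u(y)f(y|x)\,dy .$$
Define
$$\gamma(f)=\inf_\mu\ \max_{k\le d}\ \sup_\varphi\ \frac{\|\mathrm{Cov}_\mu(\varphi(X_k),F(X))\|_2}{V(\mu)}. \tag{2}$$
The infimum is over probability measures on $I$ other than point masses. The supremum is over functions on $[0,1]$ with $|\varphi'|,|\varphi''|\le1$. We call $f$ *faithful* if $\gamma(f)>0$.

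The numerator in (2) is the largest covariance between $\varphi(X_k)$ and $u(Y)$ with $\|u\|_2\le1$. So under any design, at least one relevant predictor must affect some feature of the distribution of $Y$. The predictor and the feature may change with the design. Taking $\mu$ uniform on two points gives
$$\|F(x)-F(x')\|_2\ge\gamma(f)|x-x'|,\qquad x,x'\in I. \tag{3}$$

**Lemma 1.** *Let $f\in C^\beta$ with $\beta>1$. Each of the following implies that $f$ is faithful.*

*(a) There are twice continuously differentiable maps $\theta_k:[0,1]\to\mathbb R^R$ and a square integrable $u:[0,1]^r\to\mathbb R^R$ such that*
$$\sum_k\langle\theta_k(x_k)-\theta_k(x_k'),\,f_u(x)-f_u(x')\rangle\ge|x-x'|^2,\qquad x,x'\in I.$$

*(b) $I=[0,1]^d$, each coordinate $x_k$ is a uniform limit of functions $f_u$ with $u\in L^2$, and $\partial_1F(x),\dots,\partial_dF(x)$ are linearly independent for every $x$.*

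By the Hahn–Banach theorem, the approximation condition in (b) holds whenever the mixture $\int F\,d\mu$ determines $\mu$. Here are three examples.

1. *Categorical predictors*, such as genotypes. If $I$ is finite and the densities $F(x)$ are linearly independent, choose $u$ with $f_u(x)=x$ and apply (a). This covers truncated normal responses with a common scale and any table of distinct location parameters.
2. *Multiple responses.* Let $Y=m(X)+\epsilon$, where $m\in C^\beta$ is an embedding of $[0,1]^d$ and the independent noise has a compactly supported $C^\beta$ density. Compactly supported measures have analytic Fourier transforms, so mixtures are identifiable. No directional derivative of the noise density vanishes identically, so (b) applies. The mean $m$ need not have any main effects.
3. *Exponential families.* Condition (a) holds for a minimal exponential family with bounded sufficient statistic and a smooth bi-Lipschitz natural parameter $\sum_k\theta_k(x_k)$. By (1), faithfulness survives the addition of arbitrary interactions with small Lipschitz constant.

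Let $U\in[0,1]^N$ consist of the first $N$ nonconstant monomials in $Y$, ordered by degree, and let $M(x)=E(U|x)$. The next lemma says that any guess $z$ of $M(x)$ can be improved, on average, by looking at one coordinate of $x$.

**Lemma 2.** *Suppose that $\beta>1$, $\|f\|_{C^\beta}\le L$ and $\gamma(f)\ge\gamma>0$. There are $N$, $\kappa\in(0,1)$, maps $H_k(t,z)=\sum_{a=0}^Nt^aH_{ka}(z)$ into $\mathbb R^N$, and a function $g_0$ such that, for all $x\in I$, $y\in[0,1]^r$ and $z\in[0,1]^N$,*
$$\frac1d\sum_{k=1}^d|H_k(x_k,z)-M(x)|^2\le\kappa|z-M(x)|^2,\qquad g_0(y,M(x))=f(y|x). \tag{4}$$
*The numbers $N$ and $\kappa$, and bounds on the $C^\beta$ norms of $H_{ka}$ and $g_0$, depend only on $I,r,\beta,L,\gamma$.*

### 2.3. Data generating process and the estimator

We observe $n$ independent copies of $(X,Y)$, where $X$ has an unknown distribution $G$ on $[0,1]^p$. Write
$$\|g\|_G^2=\iint g(y|x)^2\,dy\,dG(x),\qquad \lambda(g)=\int g(y|X)^2dy-2g(Y|X).$$
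Then $E\lambda(g)-E\lambda(f)=\|g-f\|_G^2$.

Fix an integer $q\ge2$. Partition a unit cube by recursive dyadic splitting into cubes of side at least $1/n$. A *tree function* is a polynomial of degree less than $q$, with coefficients in $[-\ell,\ell]$, on each cube of such a partition. The components of a vector-valued tree function $h$ share one partition, and $\#h$ is its number of cubes.

Let $T=\lceil\ell^2\rceil$. Split the sample into $T+2$ blocks of size $m=\lfloor n/(T+2)\rfloor$, and let $\mathbb P_t$ denote the average over block $t$. Carry out (A1)–(A3) for each $N\le\log\ell$.

**(A1)** *Initial fit.* Put $Z_0(X)=0\in\mathbb R^N$.

**(A2)** *Updates.* For $t=1,\dots,T$, minimize
$$\mathbb P_t\Big|U-\sum_{a=0}^NX_i^a\,h_a(Z_{t-1}(X))\Big|^2+\frac{\ell^4\#h}{m}$$
over $i\le p$ and tree functions $h=(h_0,\dots,h_N)$ on $[0,1]^N$. Let $Z_t(X)$ be the fitted function, clipped to $[0,1]^N$.

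**(A3)** *Density fit.* Minimize $\mathbb P_{T+1}\lambda(g)+\ell^4\#h/m$ over $g(y|x)=h(y,Z_T(x))$, where $h$ is a tree function on $[0,1]^{r+N}$.

**(A4)** *Choice of $N$.* Let $\hat f$ be the density fit with the smallest $\mathbb P_{T+2}\lambda$. Let $\hat M_1$ be the first coordinate of $Z_T$ for the $N$ that minimizes $\mathbb P_{T+2}(U_1-Z_{T,1})^2$.

Each minimization may be inexact by $1/n$. Note that $\hat f$ depends on at most $T$ predictors.

## 3. Convergence rates

### 3.1. Arbitrary designs

Our assumptions are as follows.

**(B1)** The true conditional density is $f(y|x_S)$ for an unknown tuple $S=(j_1,\dots,j_d)$, and $X_S\in I$ almost surely.

**(B2)** $\|f\|_{C^\beta}\le L$ for some $1<\beta\le q$.

**(B3)** $\gamma(f)\ge\gamma>0$.

**Theorem 1.** *(a) The estimators can be computed in $np(\log n)^{C_0}$ arithmetic operations, where $C_0$ depends only on $q$ and $r$. There are $C$ and $n_0$, depending only on $I,r,q,\beta,L,\gamma$, with the following property. Under (B1)–(B3), for all $n\ge n_0$, all $p$ and all $G$, with probability at least $1-1/n$,*
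$$\|\hat f-f\|_G^2\le C(\log n)^7\Big\{n^{-2\beta/(2\beta+d_0+r)}+\frac{\log p}{n}\Big\},$$
$$\int\{\hat M_1(x)-M_1(x_S)\}^2dG(x)\le C(\log n)^7\Big\{n^{-2\beta/(2\beta+d_0)}+\frac{\log p}{n}\Big\}.$$

*(b) Let $I=[0,1]^d$, with $L$ sufficiently large and $\gamma$ sufficiently small. There is $c>0$ such that, for all large $n$, all $p\ge d$ and every estimator $\tilde f$, some $(f,S,G)$ satisfying (B1)–(B3) gives*
$$\|\tilde f-f\|_G^2\ge c\min\Big\{1,\ n^{-2\beta/(2\beta+d+r)}+\frac{\log p}{n}\Big\}$$
*with probability at least $1/2$.*

Thus faithfulness removes the computational difficulty without making the statistical problem easier. The estimator does not know $I$, $d$, $\beta$, $L$ or $\gamma$. The design may be singular, may contain arbitrarily many near copies of the relevant predictors, and may be chosen with knowledge of $f$. The rate for the conditional mean $M_1$ is the one conjectured in Remark 1 of [20].

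**Remark 1.** Suppose that $f\ge m_0>0$, as in [20]. Then $(\hat f_+^{1/2}-f^{1/2})^2\le(\hat f-f)^2/m_0$. Normalizing a vector at most doubles its distance from a unit vector. So the normalized positive part of $\hat f$, taken to be uniform where $\hat f_+\equiv0$, has the same rate in the integrated Hellinger distance used there.

### 3.2. Almost every conditional density is faithful

Let $I=[0,1]^d$; faithfulness on the cube implies faithfulness on its subsets. Let $\mathcal D^\beta$ be the affine space of $f\in C^\beta$ with $\int f(y|x)\,dy=1$ for all $x$. The positive conditional densities form an open subset of $\mathcal D^\beta$. Definition (2) and Lemma 1 apply to the whole space.

**Theorem 2.** *Let $\beta>1$ and $d,r\ge1$. The faithful functions form an open subset of $\mathcal D^\beta$. There is a random function $W$, taking values in a compact subset of $C^\beta$ and satisfying $\int W\,dy=0$, such that for every $f_0\in\mathcal D^\beta$ and $\sigma\ne0$, the function $f_0+\sigma W$ is almost surely faithful. In particular, the faithful functions are dense, and prevalent in the sense of [10].*

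This holds even for a scalar response and arbitrarily many relevant predictors. A related genericity property, for completeness in instrumental variable models, appears in [1].

**Remark 2.** The exceptional set contains familiar models. By (3), a scalar location model in two or more continuous predictors is not faithful. Nor does prevalence imply probability one under every prior. The constants in Theorem 1 may grow rapidly as $\gamma$ decreases, and we do not treat $\beta\le1$.

### 3.3. Categorical responses

A statistical query algorithm chooses functions $\psi$ with $|\psi|\le1$ adaptively, and receives each $E\psi(X,Y)$ up to an adversarial error $\tau$. This models procedures based on averages over about $\tau^{-2}$ observations.

**Theorem 3.** *Let $Y\in\{1,\dots,K\}$, with $K\ge2$ and $d\ge1$. There are $c>0$ and a nonempty set $\mathcal U$ of continuous conditional laws given $x\in[0,1]^d$, open in the supremum norm, with the following property. For each $\pi\in\mathcal U$ there is a density $g$ on $[0,1]^d$ with $1/2\le g\le3/2$. Let $X_S\sim g$, let the other predictors be independent and uniform, and let $Y|X\sim\pi(\cdot|X_S)$. Suppose that, for every $S$, an algorithm making $Q$ queries estimates $P(Y=1|X)$ within $c$ in $L^2(G)$ with probability at least $1/2$. Then $Q/\tau^2\ge cp^{d/2}$ for all large $p$.*

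Since $\mathcal U$ is open in the supremum norm, it contains a nonempty open subset of each Hölder class. Hence the hard categorical models are neither nowhere dense nor negligible in the sense of prevalence.

### 3.4. Recovery of the relevant predictors

Divide the data into three equal parts. Compute $\hat f$ from the first, and let $A$ be the set of predictors it uses. For each $j\in A$, compute $\hat f^{-j}$ from the second part with predictor $j$ deleted. Let $\hat S$ consist of those $j\in A$ for which the average of $\lambda(\hat f^{-j})-\lambda(\hat f)$ over the third part exceeds $1/\ell$. This takes at most $T+1$ runs of the estimator.

**Theorem 4.** *Assume (B1)–(B3), $\log p=o(n/\ell^8)$, and $\ell\min_{j\in S}E\,\mathrm{Var}(X_j|X_{-j})\to\infty$. Then $P(\hat S=S)\to1$.*

No condition is placed on the dependence among the irrelevant predictors. With probability tending to one, the prior of [20] restricted to $\hat S$ therefore gives exactly the posterior of the oracle.

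## 4. Computation

Fix $N$, $t$ and $i$. The criterion in (A2) is a sum over cubes of a convex quadratic function of the coefficients, plus a constant per cube. A cube containing no observation is best left unsplit, with the zero polynomial. Each observation lies in at most $1+\log_2n$ admissible cubes.

Since $N\le\log\ell$, both the number of children of a cube and its number of coefficients, at most $N(N+1)q^{N+r}$, are bounded by $\ell^C$. Thus all the quadratic forms can be assembled in $n\ell^C$ operations. Each is minimized over its box to accuracy $n^{-3}$ in $\ell^C$ operations, for example by the ellipsoid method. Working upward from the smallest cubes, we split a cube exactly when its children have a smaller total cost [7].

Step (A3) is handled in the same way. On a cube $Q'\times Q''$, the term $\int g^2dy$ involves only moments of the values of $Z_T$ in $Q''$, and these are computed once for each $Q''$. Pooling cubes with the same $Q''$ also gives the integrals in (A4). Summing over $i$, $t$ and $N$ gives the running time in Theorem 1.

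## 5. Proofs

**Proof of Theorem 1(a).** Fix $N$ as in Lemma 2, and let $n$ be large enough that $N\le\log\ell$. Constants may depend on the parameters listed in the theorem and on a number $\eta\in(0,1)$ chosen below. We abbreviate $M(X_S)$ to $M$.

*An oracle inequality.* Condition on the blocks before block $t$. For a candidate $g$ in (A2), put $D_g=|U-g|^2-|U-M|^2$. In (A3), put $D_g=\lambda(g)-\lambda(f)$. Then $e(g)=ED_g$ equals $E|g-M|^2$ or $\|g-f\|_G^2$, respectively. Candidates are bounded by $C\ell$, so in both cases
$$|D_g|\le C\ell^2,\qquad ED_g^2\le C\ell^2e(g).$$
Rounding the coefficients to multiples of $1/n$ changes $D_g$ by at most $C\ell/n$. There are at most $pn^{Ck}$ rounded candidates with $k$ cubes. By Bernstein's inequality and a union bound, with probability at least $1-n^{-2}$, all candidates satisfy
$$|\mathbb P_tD_g-e(g)|\le\eta e(g)+C(\ell^3\#g+\ell^2\log p)/m,$$
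where $\#g$ is the number of cubes. For large $n$ the penalty exceeds $C\ell^3\#g/m$. Hence the fitted function $\hat g$ satisfies, for every candidate $g$,
$$(1-\eta)e(\hat g)\le(1+\eta)e(g)+C(\ell^4\#g+\ell^2\log p)/m. \tag{5}$$

*Approximation near $M(I)$.* Let $(\mathcal A,b)$ be either $(M(I),d_0)$ or $([0,1]^r\times M(I),d_0+r)$. The set $\mathcal A$ is a finite union of Lipschitz images of $[0,1]^b$. So at most $Cs^{-b}$ dyadic cubes of side $s$ lie within distance $s$ of it.

Take a dyadic $\delta\asymp n^{-1/(2\beta+b)}$ and a small constant $s_0$. Split a cube of side $s>\delta$ whenever $s>s_0$ or the cube is within distance $s$ of $\mathcal A$. This produces at most $C\ell\delta^{-b}$ cubes. Each has either side $\delta$, or side $s\le s_0$ and distance more than $s$ from $\mathcal A$.

Let $H$ have bounded $C^\beta$ norm. On each cube, replace $H$ by its Taylor polynomial at the center. For large $n$ the result $\tilde H$ is a tree function, with error at most $Cs^\beta$ on a cube of side $s$. Since $\beta>1$, we may choose $s_0$ so that
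$$|\tilde H(v)-H(v)|\le C\delta^\beta+\frac{\eta}{N+1}\,\mathrm{dist}(v,\mathcal A). \tag{6}$$

*Contraction.* Let $\Phi_t=\int|Z_t-M|^2dG$. Integrating (4) with $z=Z_{t-1}(X)$ shows that some $k$ satisfies
$$\int|H_k(X_{j_k},Z_{t-1})-M|^2dG\le\kappa\Phi_{t-1}.$$
Apply (6) to each $H_{ka}$, noting that $\mathrm{dist}(Z_{t-1},M(I))\le|Z_{t-1}-M|$. We obtain a candidate $g$ in (A2), with $i=j_k$, such that
$$e(g)^{1/2}\le(\kappa^{1/2}+\eta)\Phi_{t-1}^{1/2}+C\delta^\beta,\qquad \#g\le C\ell\delta^{-d_0}.$$
Choose $\eta$ so that $\kappa'=(1+\eta)^2(\kappa^{1/2}+\eta)^2/(1-\eta)<1$. Clipping cannot increase the error, and $m\asymp n/\ell^2$. Thus (5) gives
$$\Phi_t\le\kappa'\Phi_{t-1}+C\varepsilon^2,\qquad \varepsilon^2=\ell^7\{n^{-2\beta/(2\beta+d_0)}+(\log p)/n\}.$$
Since $\Phi_0\le N$ and $(\kappa')^T\le1/n$ for large $n$, we get $\Phi_T\le C\varepsilon^2$.

*The density fit.* The function $g_0$ is Lipschitz, so (4) gives $\|g_0(\cdot,Z_T)-f\|_G^2\le C\Phi_T$. Apply (6) to $g_0$ with $b=d_0+r$, and then apply (5). The fit in (A3) satisfies the claimed bound for this $N$.

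*Selection of $N$.* There are at most $\log\ell$ density fits, each bounded by $q^{N+r}\ell\le\ell^C$. By Bernstein's inequality as above, with probability at least $1-n^{-2}$ the selected fit has squared error at most three times the smallest one, plus $\ell^C/n$. This remainder is negligible because $r\ge1$. For $\hat M_1$ the candidates are bounded by one, and the remainder is $C\ell^3/n$. The total failure probability is at most $(T+3)/n^2\le1/n$. ∎

**Proof of Theorem 1(b).** Let $f_*(y|x)=1+(2d)^{-1}\sum_kx_k\cos(\pi ky_1)$. It is at least $1/2$, and it is faithful by Lemma 1(a). Take $L\ge2\|f_*\|_{C^\beta}$ and $\gamma\le\gamma(f_*)/2$.

First let $G$ be uniform. Divide $[0,1]^{r+d}$ into cubes of side $\delta\asymp n^{-1/(2\beta+d+r)}$. On each cube, add to $f_*$ or subtract from it a smooth bump of height $c\delta^\beta$ with zero integral in $y$. For small $c$, (B2) holds. The perturbation has Lipschitz constant $O(\delta^{\beta-1})$, so (B3) holds for large $n$ by (1). The Varshamov–Gilbert bound gives $\exp(c'\delta^{-d-r})$ such densities with squared distances of order $\delta^{2\beta}$. Their $n$-sample Kullback–Leibler divergences are $O(c^2n\delta^{2\beta})$. Fano's inequality [21, Chapter 2] gives the first term.

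This term dominates when $p$ is bounded, so now let $p$ be large. Put $X_i=1/2+\delta\epsilon_i$, with independent random signs $\epsilon_i$ and $\delta^2=c\min\{1,(\log p)/n\}$. Use $f_*$ with $S=(j,2,\dots,d)$ for $j\in\{1,d+1,\dots,p\}$. The squared distances are of order $\delta^2$ and the divergences are $O(n\delta^2)$. Fano's inequality gives the second term. ∎

**Proof of Theorem 2.** By (1), $|\gamma(f)-\gamma(\tilde f)|\le\mathrm{Lip}(F-\tilde F)$. This proves openness.

Let $b$ be a smooth function supported in $(0,1)$, with $\int b^2=1$, that is orthogonal to the polynomials of degree at most $\lceil\beta\rceil$. For $J\in\{2,4,8,\dots\}$, put
$$B_{kJ}(y)=\sum_{l=0}^{J-1}\epsilon_{kJl}\,b(Jy_1-l),$$
with independent random signs $\epsilon_{kJl}$. Let $\alpha=\min(1,\beta-1)$ and fix an integer $R>d+d/\alpha$. Let $\Xi$ be an independent $R\times d$ matrix with independent entries uniform on $[-1,1]$. Define
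$$W(y,x)=\sum_kx_k\Big\{\sum_JJ^{-\beta-1/4}B_{kJ}(y)+\sum_{l=1}^R\Xi_{lk}\sqrt2\cos(\pi ly_1)\Big\}.$$
The terms of index $J$ have $C^\beta$ norm $O(J^{-1/4})$, uniformly in the signs. Hence $W$ ranges over a compact subset of $C^\beta$, and $\int W\,dy=0$. We verify Lemma 1(b) for $f=f_0+\sigma W$.

Fix $k$ and $J$, and let $u=\sigma^{-1}J^{\beta+1/4}B_{kJ}$. Let $f^-$ be $f$ with the term of index $(k,J)$ removed. Since $\|B_{kJ}\|_2=1$,
$$f_u(x)-x_k=\sigma^{-1}J^{\beta+1/4}\sum_l\epsilon_{kJl}\int f^-(y|x)\,b(Jy_1-l)\,dy.$$
The function $f^-$ is bounded in $C^\beta$ and independent of these signs. By Taylor's theorem and the vanishing moments of $b$, each integral is $O(J^{-\beta-1})$. The right side is therefore a sum of $J$ randomly signed terms of size $O(J^{-3/4})$. By Hoeffding's inequality, its absolute value exceeds $J^{-1/8}$ with probability at most $2\exp(-cJ^{1/4})$.

Its Lipschitz constant in $x$ is $O(J^{\beta+1/4})$. A union bound over a grid of mesh $J^{-\beta-1}$ and the Borel–Cantelli lemma show that $\sup_x|f_u(x)-x_k|\to0$ almost surely as $J\to\infty$.

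The matrix with entries $\int\partial_kf(y|x)\sqrt2\cos(\pi ly_1)\,dy$ has the form $\Gamma(x)+\sigma\Xi$, where $\Gamma$ is $\alpha$-Hölder and independent of $\Xi$. Suppose that it annihilates a unit vector at some $x$. Then $|(\Gamma(x')+\sigma\Xi)v|\le C\epsilon$ for a pair $(x',v)$, with $|v|=1$, in a fixed net of size $O(\epsilon^{-d/\alpha-d})$. The coordinates of $\Xi v$ are independent with bounded densities, so each such event has probability $O(\epsilon^R)$. Letting $\epsilon\to0$ shows that, almost surely, the matrix has rank $d$ at every $x$. ∎

**Proof of Theorem 3.** Let $s=\lceil d/2\rceil-1$. Let $\Pi$ be the orthogonal projection in $L^2([0,1]^d)$ onto sums of functions of at most $s$ coordinates. It is a finite linear combination of conditional expectations, so it is bounded in the supremum norm.

For $1\le l<K$, put $\chi_l(x)=\sqrt2\cos(2\pi l\sum_kx_k)$. Under the uniform law, $\sum_kx_k$ modulo one is uniform and independent of any $2s<d$ coordinates. Therefore
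$$\Pi(\chi_la)=0,\qquad \Pi(\chi_l\chi_{l'}a)=1\{l=l'\}\,a \tag{7}$$
for every $a$ in the range of $\Pi$.

Put $b=1/(2K^2)$ and $m_l=\pi(l|\cdot)-1/K$. Let $\mathcal U$ consist of the laws for which $\Delta_l=m_l-b\chi_l$ has sufficiently small supremum norm for all $l<K$. By the contraction principle, the equations
$$a_l=-b^{-1}\Pi(\Delta_lg),\qquad g=1+\sum_{l<K}\chi_la_l$$
have a continuous solution with $|g-1|\le1/2$. By (7), $\Pi g=1$ and $\Pi(gm_l)=ba_l+\Pi(\Delta_lg)=0$ for $l<K$. Thus $g$ is a density. Since $m_K=-\sum_{l<K}m_l$, also $\Pi(gm_K)=0$.

Let $P_0$ be the uniform law of $(X,Y)$, and let $P_S$ be the law in the theorem. Then $dP_S/dP_0=1+\rho(x_S,y)$, where $|\rho|\le2K$ and $\Pi\rho(\cdot,y)=0$ for every $y$. We now use the orthogonality argument of [2]. Let $\psi=\sum_A\psi_A$ be the Hoeffding decomposition of a query in $x$. For a uniformly random tuple $S$,
$$E_S(P_S\psi-P_0\psi)^2\le4K^2\sum_{|A|>s}\|\psi_A\|^2_{L^2(P_0)}\,P(A\subset S)\le4K^2(d/p)^{s+1}. \tag{8}$$

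Fix the internal randomness of the algorithm and answer every query by $P_0\psi$. By (8), these answers are valid for all but a fraction $CQ\tau^{-2}p^{-d/2}$ of the tuples $S$. The resulting estimate $\hat m$ of $m_1$, clipped to $[-1,1]$, does not depend on $S$.

Let $\psi=\hat m(x)(1\{y=1\}-1/K)$, so that $P_0\psi=0$. Shrinking $\mathcal U$ if necessary, $\|m_1\|_{L^2(G)}\ge b/2$. If $\hat m$ is within $b/4$ of $m_1$, then $P_S\psi=\int\hat m\,m_1\,dG\ge b^2/8$. By (8), this holds for a fraction at most $Cp^{-d/2}$ of the tuples. Averaging over the internal randomness gives $1/2\le C(Q/\tau^2+1)p^{-d/2}$. ∎

**Proof of Theorem 4.** If $j\in S$ and $g$ does not depend on $x_j$, then (3) gives
$$\|g-f\|_G^2\ge E\|F(X_S)-E\{F(X_S)|X_{-j}\}\|_2^2\ge\gamma^2E\,\mathrm{Var}(X_j|X_{-j})\gg1/\ell.$$
By Theorem 1, with probability tending to one, $\hat f$ and all $\hat f^{-j}$ with $j\in A\setminus S$ have squared error $o(1/\ell)$. Here we use that $|A|\le T$ and that $A$ is independent of the second part of the data. It follows that $S\subset A$, and that $\hat f^{-j}$ has squared error $\gg1/\ell$ for $j\in S$.

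The losses are bounded by $\ell^C$. By Hoeffding's inequality, with probability tending to one all their averages over the third part are within $o(1/\ell)$ of their expectations. Hence $\hat S=S$. ∎

**Proof of Lemma 1.** For (a), integrate the inequality with respect to $\mu\otimes\mu$. This gives
$$\sum_{k,l}\langle u_l,\mathrm{Cov}_\mu(\theta_{kl}(X_k),F(X))\rangle\ge V(\mu),$$
and the claim follows from the Cauchy–Schwarz inequality.

For (b), fix $\mu$. Let $V=V(\mu)$, $\bar x=EX$ and $e=X-\bar x$, and let $\tau$ be the ratio in (2), maximized over $k$ and $\varphi$. For a small $\rho>0$, choose $u_k$ with $\sup_x|f_{u_k}(x)-x_k|\le\rho/8$.

Let $\varphi\ge0$ be a translate of a fixed smooth function, such that $\varphi(X_k)$ vanishes for $e_k\le\rho/2$ and equals one for $e_k\ge\rho$. Then
$$\mathrm{Cov}(\varphi(X_k),f_{u_k}(X))\ge E\{\varphi(X_k)e_k\}-\frac\rho4E\varphi(X_k)\ge\frac\rho4P(e_k\ge\rho).$$
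The left side is at most $C_\rho\tau V$. The lower tails are treated alike, so $P(\max_k|e_k|\ge\rho)\le C_\rho\tau V$.

By compactness, there is $c_1>0$ with $\|DF(x)v\|_2\ge c_1|v|$ for all $x$ and $v$. Choose $k$ with $Ee_k^2\ge V/d$, and let $\alpha=\min(1,\beta-1)$. Expanding $F$ about $\bar x$ gives
$$\tau V\ge\|E\,e_k\{F(X)-F(\bar x)\}\|_2\ge c_1V/d-C\rho^\alpha V-C_\rho\tau V.$$
Taking $\rho$ so small that $C\rho^\alpha\le c_1/(2d)$ bounds $\tau$ below, uniformly in $\mu$. ∎

**Proof of Lemma 2.** All constants depend only on $I,r,\beta,L,\gamma$. Extend $f$ to $\mathbb R^{r+d}$ with $C^\beta$ norm at most $CL$. This also extends $M$ to $\mathbb R^d$.

*Reduction to moments.* Let $\Pi_N$ be the orthogonal projection onto the span of $1$ and the first $N$ monomials in $y$. The derivatives $\partial_kF(x)$ lie in a fixed compact subset of $L^2$, so $\mathrm{Lip}(F-\Pi_NF)\to0$ uniformly in $f$. The functions $\varphi$ in (2) can be approximated uniformly in the Lipschitz seminorm by polynomials of degree $N$, with coefficients bounded in terms of $N$.

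By (1), for large $N$ these two replacements change the ratio in (2) by at most $\gamma/2$. On $I$, the function $\Pi_NF$ is an affine function of $M$. Hence we can fix $N$ so that, for all $\mu$ on $I$,
$$\max_{k\le d,\ 1\le a\le N}|\mathrm{Cov}_\mu(X_k^a,M(X))|\ge cV(\mu). \tag{9}$$

We shall construct maps $T_k(t,z)$, polynomial of degree at most $N$ in $t$ with coefficients bounded in $C^\beta$, such that
$$\sum_k\langle T_k(x_k,z),M(x)-z\rangle\ge c_0\Big\{|M(x)-z|^2+\sum_k|T_k(x_k,z)|^2\Big\},\qquad x\in I, \tag{10}$$
with $0<c_0\le1/2$. Expanding the squares shows that $H_k=z+c_0T_k$ then satisfies (4), with $\kappa=1-2c_0^2/d$.

Both (10) and the requirement on $g_0$ are preserved by convex combinations with weights depending on $z$. By a smooth partition of unity, it suffices to construct $T_k$ and $g_0$ on each ball of some fixed radius centered in $[0,1]^N$.

*Balls near $M(I)$.* Fix $x^0\in I$ and put $z^0=M(x^0)$. Define the array
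$$\Psi(x)=\big(\{x_k^a-(x_k^0)^a\}\{M(x)-z^0\}\big)_{k\le d,\ 1\le a\le N}.$$
Apply (9) to $(1-t)\delta_{x^0}+t\nu$, divide by $t$, and let $t\downarrow0$. We obtain $|E_\nu\Psi|\ge cE_\nu|X-x^0|^2$ for every $\nu$ on $I$. Reweighting finitely supported $\nu$ by $|x-x^0|^{-2}$ shows that the closed convex hull of
$$\{\Psi(x)/|x-x^0|^2:\ x\in I,\ x\ne x^0\}$$
is at distance at least $c$ from zero. So some linear functional of norm at most $1/c$ is at least one on this set. Its coefficients define polynomials $\theta_k:\mathbb R\to\mathbb R^N$ such that $\theta(x)=\sum_k\theta_k(x_k)$ satisfies
$$\langle\theta(x)-\theta(x^0),M(x)-M(x^0)\rangle\ge|x-x^0|^2,\qquad x\in I. \tag{11}$$

Let $\mathcal E$ be the subspace of continuous coordinates, and let $J$ be the restriction of $DM(x^0)$ to $\mathcal E$. If the continuous coordinates of $x^0$ lie in $(0,1)$, letting $x\to x^0$ in (11) gives
$$\langle D\theta(x^0)v,Jv\rangle\ge|v|^2,\qquad v\in\mathcal E. \tag{12}$$
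A boundary point $x^0$ is a limit of such points. Taking a convergent subsequence of the bounded coefficients gives $\theta$ satisfying both (11) and (12) there as well. In particular, $|Jv|\ge c|v|$.

Let $\Lambda$ bound the Lipschitz constant of $\theta$ on $[-1,2]^d$, and put $B=(\Lambda+1)^2+1$. By (12) and uniform continuity of the derivatives, there is $\rho_0\in(0,1)$ such that, for $x,\xi\in x^0+\mathcal E$ within $\rho_0$ of $x^0$,
$$\begin{gathered}\langle\theta(x)-\theta(\xi),M(x)-M(\xi)\rangle\ge\tfrac12|x-\xi|^2,\\ |M(x)-M(\xi)-J(x-\xi)|\le|x-\xi|/B.\end{gathered} \tag{13}$$
Take $\rho_0$ smaller than the gaps in the finite sets $I_k$.

By the inverse function theorem, the equation $J^\top\{M(\xi)-z\}=0$ has a solution $\xi(z)\in x^0+\mathcal E$ on a ball $|z-z^0|<\rho_1$, with $\xi(z^0)=x^0$ and bounded $C^\beta$ norm. If $d_0=0$, simply put $\xi=x^0$. Take $\rho_1$ small enough that $|\xi-x^0|\le\rho_0$. Write $w=M(\xi)-z$ and $e=x-\xi$, and define
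$$T_k(t,z)=\theta_k(t)-\theta_k(\xi_k)+Bw/d,\qquad g_0(y,z)=f(y|\xi(z)).$$
The left side of (10) is then
$$\Sigma=\langle\theta(x)-\theta(\xi)+Bw,\ M(x)-M(\xi)+w\rangle.$$

If $|x-x^0|\le\rho_0$, then (13) and $J^\top w=0$ give
$$\Sigma\ge\tfrac12|e|^2-(\Lambda+1)|e||w|+B|w|^2\ge\tfrac14|e|^2+|w|^2.$$
If $|x-x^0|>\rho_0$, then (11) gives $\Sigma\ge\rho_0^2-C|z-z^0|\ge\rho_0^2/2$, after decreasing $\rho_1$. In both cases $\Sigma\ge c(|e|^2+|w|^2)$. Since $|M(x)-z|+\sum_k|T_k|\le C(|e|+|w|)$, this proves (10) on the ball. If $z=M(x)$, then $\Sigma=0$, so $\xi(z)=x$ and $g_0(y,z)=f(y|x)$.

*Balls away from $M(I)$.* Let $z^0\in[0,1]^N$ be at distance at least $\rho_1/2$ from $M(I)$. Put
$$\Psi(x)=\big(x_k^a\{M(x)-z^0\}\big)_{k\le d,\ 0\le a\le N}.$$
Fix $\mu$ and let $\zeta=|E_\mu\Psi|$. Then $|E_\mu M-z^0|\le\zeta$, and all the covariances in (9) have norm at most $2\zeta$. Hence $V(\mu)\le C\zeta$, and
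$$\rho_1/2\le E_\mu|M-z^0|\le\zeta+C\zeta^{1/2}.$$
So the convex hull of $\Psi(I)$ is at a fixed positive distance from zero. Separation gives polynomials $T_k(t)$ with bounded coefficients such that $\sum_k\langle T_k(x_k),M(x)-z^0\rangle\ge1$ on $I$.

With $z$ in place of $z^0$, the sum remains at least $1/2$ on a ball $|z-z^0|<\rho_2$ of fixed radius $\rho_2\le\rho_1/4$. This gives (10), since the expression in braces there is bounded. The ball does not meet $M(I)$, so we may take $g_0=0$ on it.

Every ball of radius $\rho_2$ centered in $[0,1]^N$ is contained in a ball of one of these two kinds. This completes the construction. ∎
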